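\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Paths whose lengths differ by exactly two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao, Huo, Liu and Ma proved that any two vertices of a $2$-connected graph of minimum degree at least $k+1$ are joined by $k$ paths whose lengths form an arithmetic progression with common difference one or two. We give a tight condition under which the difference can be taken to be exactly two. The \emph{reduced degree} of a vertex is its degree minus the size of a largest matching in its neighborhood. We prove the following for every $k$.
\begin{enumerate}
\item In a $2$-connected graph with minimum reduced degree at least $k+1$, any two vertices are joined by paths of lengths $\ell,\ell+2,\ldots,\ell+2(k-1)$ for some $\ell\geq 2$.
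\item In particular, this holds in every $2$-connected triangle-free graph with minimum degree at least $k+1$.
\item Every $3$-connected non-bipartite graph with minimum reduced degree at least $k+1$ contains $2k-4$ cycles of consecutive lengths.
\end{enumerate}
The first statement is best possible both for complete graphs and for complete bipartite graphs. The second doubles the range of lengths guaranteed by the theorem of Gao, Huo, Liu and Ma, and it extends a theorem of Liu and Ma on bipartite graphs.
\end{abstract}

\section{Introduction}
Many recent results on cycle lengths rest on a single statement about paths with prescribed ends. That statement produces an arithmetic progression of lengths, but it does not say whether the common difference is one or two. In this paper we study when difference two can be guaranteed.

In this section $k$ is a positive integer. The \emph{length} of a path or cycle is its number of edges.

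\subsection{Paths of consecutive even or odd lengths}
Call $k$ paths \emph{admissible} if their lengths are at least two and form an arithmetic progression with common difference one or two. Building on work of Bondy and Vince \cite{BV}, Fan \cite{Fan} and Liu and Ma \cite{LM}, Gao, Huo, Liu and Ma proved the following theorem and deduced several conjectures from it.

\begin{theo}[Gao, Huo, Liu and Ma \cite{GHLM}]\label{thm:GHLM}
If $x,y$ are distinct vertices of a $2$-connected graph in which all other vertices have degree at least $k+1$, then $x$ and $y$ are joined by $k$ admissible paths.
\end{theo}

The two outcomes differ in strength. With difference two, the longest and shortest paths differ in length by $2k-2$. With difference one they differ by only $k-1$, and they include just $\lceil k/2\rceil$ lengths of the same parity.

The stronger outcome was known in the following cases. Liu and Ma \cite{LM} proved it for bipartite graphs. Li and Zhan \cite{LZ} proved it for $k=2$ when $G-x$ is triangle-free, and they also treated a variant of the case $k=3$. Gao, Li, Ma and Xie \cite{GLMX} proved it for $k=2$ when the ends of every edge avoiding $x,y$ have degree sum at least seven. For general $k$ and degree sum at least $2k+3$, they sketched a proof that the outcome with difference one can be lengthened by one path. In a different direction, Chiba, Ota and Yamashita \cite{COY} showed that Theorem \ref{thm:GHLM} tolerates a third vertex of small degree.

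For a set $S\subseteq V(G)$, let $\nu_G(S)$ be the size of a largest matching in $G[S]$. The \emph{reduced degree} of a vertex $v$ is
\[
\rho_G(v)=d_G(v)-\nu_G(N_G(v)).
\]
It is at least $d_G(v)/2$, and at least the size of any independent set in $N_G(v)$. It equals $d_G(v)$ when $v$ lies in no triangle. Our main result is the following.

\begin{theo}\label{thm:main}
Let $x,y$ be distinct vertices of a $2$-connected graph $G$. If all vertices other than $x$ and $y$ have reduced degree at least $k+1$, then for some $\ell\geq 2$ the graph $G$ contains paths from $x$ to $y$ of lengths $\ell,\ell+2,\ldots,\ell+2(k-1)$.
\end{theo}

\noindent For $k\geq 2$, two very different graphs show that $k+1$ cannot be replaced by $k$. One is $K_{2k}$. The other is $K_{k,n}$ with $n\geq k$, where $x,y$ lie in the part of size $k$.

Theorem \ref{thm:main} has the following immediate consequence.

\begin{coro}\label{cor:tf}
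If the graph in Theorem \ref{thm:GHLM} is triangle-free, then the $k$ paths can be chosen with common difference exactly two.
\end{coro}

More generally, let $G$ be $2$-connected with minimum degree $\delta$, and suppose that no neighborhood contains a matching with more than $t$ edges. Theorem \ref{thm:GHLM} guarantees $\lfloor\delta/2\rfloor$ path lengths in progression with difference two, while Theorem \ref{thm:main} guarantees $\max\{\delta-1-t,\lceil\delta/2\rceil-1\}$. So the new bound is up to twice as large and is never smaller by more than one. Theorem \ref{thm:main} does not, however, imply Theorem \ref{thm:GHLM}.

We believe that in large $3$-connected graphs no reduction of the degree is needed.

\begin{conj}\label{conj}
In a $3$-connected graph with minimum degree at least $k+1$ and at least $2k+1$ vertices, any two vertices are joined by paths of lengths $\ell,\ell+2,\ldots,\ell+2(k-1)$ for some $\ell\geq 2$.
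\end{conj}

\noindent The bound on the order is clearly necessary. Connectivity two is not enough, as is shown by two vertices joined completely to many disjoint copies of $K_k$. The conjecture would refine the theorem of Enomoto \cite{En} that the two vertices are joined by a path of length at least $2k$. We have not been able to prove it in general. Corollary \ref{cor:tf} settles its triangle-free case, for all $k$ and with $2$-connectivity alone.

\subsection{Cycles}
Theorem \ref{thm:GHLM} implies that minimum degree $k+1$ forces $k$ cycles whose lengths form a progression with difference one or two. Bai, Grzesik, Li and Prorok \cite{BGLP} and Luo, Ma and Zhao \cite{LMZ} recently lowered the degree to $k$, apart from explicit exceptions and small values of $k$. Their results also leave the difference undetermined. Theorem \ref{thm:main} gives the following.

\begin{theo}\label{thm:cycles}
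Every graph with minimum reduced degree at least $k+1$ contains $k$ cycles whose lengths form an arithmetic progression with common difference two.
\end{theo}

It is also proved in \cite{GHLM} that a $3$-connected non-bipartite graph with minimum degree at least $k+1$ contains $k$ cycles of consecutive lengths. Under the reduced degree condition, and so for all triangle-free graphs, this number can be almost doubled.

\begin{theo}\label{thm:consec}
For $k\geq 3$, every $3$-connected non-bipartite graph with minimum reduced degree at least $k+1$ contains $2k-4$ cycles of consecutive lengths.
\end{theo}

Our proof follows the inductive scheme of \cite{Fan,LM,GHLM}: we contract the neighborhood of $x$ when this costs no degree, and otherwise remove a subgraph at $x$ and pass to an end-block. Ignoring the triangles through $x$ is an idea of Li and Zhan \cite{LZ}, and our treatment of $k=2$ is close to that in \cite{GLMX}. The main new point is the subgraph that we remove. In \cite{LM,GHLM} it is a maximal complete bipartite or clique-like subgraph. Here it has at most five vertices, and the new root is joined only to those remaining vertices that can be reached from $x$ by paths of two suitable lengths.

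Section \ref{sec:prelim} contains notation and two simple lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:paths}, without using Theorem \ref{thm:GHLM}. Theorems \ref{thm:cycles} and \ref{thm:consec} are proved in Section \ref{sec:cycles}.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple. For $D\subseteq V(G)$, we write $N_G(D)$ for the set of vertices outside $D$ with a neighbor in $D$. We put $N_G[v]=N_G(v)\cup\{v\}$ and omit subscripts when the graph is clear. We identify a component with its vertex set, and $\one_R$ denotes the indicator function of a set $R$. The graph $G+uv$ is $G$ with the edge $uv$ added if it is absent. We use the following standard fact without comment: if $F$ is $2$-connected and $C$ is a nonempty union of components of $F-\{p,q\}$, then $F[C\cup\{p,q\}]+pq$ is $2$-connected.

An \emph{$m$-chain} from $u$ to $v$ is a family of $m$ paths from $u$ to $v$ whose lengths form an arithmetic progression with common difference two. If every path of an $m$-chain can be concatenated with every path of an $m'$-chain, then the resulting paths contain an $(m+m'-1)$-chain.

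As in \cite{LM,GHLM}, a \emph{rooted graph} is a triple $(G,x,y)$ with $x,y$ distinct vertices of $G$, and it is \emph{$2$-connected} if $G+xy$ is $2$-connected. For $v\neq x$, define
\[
\rho_{G,x}(v)=d_G(v)-\nu_G(N(v)-\{x\}).
\]
Clearly $\rho_{G,x}(v)\geq\rho_G(v)$.

Let $W\subseteq V(G)$. A \emph{$W$-pocket} is a pair $(D,b)$, with $D\neq\emptyset$ and $b\notin D$, such that $D\cup\{b\}$ is disjoint from $W$, $N(D)\subseteq W\cup\{b\}$, and $G[D\cup\{b\}]$ is an edge or is $2$-connected.

\begin{lem}\label{lem:pocket}
Let $C\neq\emptyset$ and $c\notin C$. Suppose that $C\cup\{c\}$ is disjoint from $W$ and induces a connected graph, and that $N(C)\subseteq W\cup\{c\}$. Then there is a $W$-pocket $(D,b)$ with $D\subseteq C$ such that $G[(C-D)\cup\{c\}]$ contains a path from $b$ to $c$.
\end{lem}

\begin{proof}
If $G[C\cup\{c\}]$ has no cut-vertex, take $(C,c)$. Otherwise choose an end-block $B$ of this graph, with cut-vertex $b$, such that $c\notin V(B)-\{b\}$, and take $D=V(B)-\{b\}$.
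\end{proof}

Suppose that $x\in W$ and $v\notin W$. A path from $x$ to $v$ goes \emph{through $W$} if all its vertices except $v$ lie in $W$. The \emph{cost} of $W$ at $v$ is
\[
\kappa_W(v)=|N(v)\cap W|-\nu_G\big((N(v)\cap W)-\{x\}\big).
\]
Thus two adjacent vertices of $W-\{x\}$ together contribute at most one to the cost. Adding a vertex $s$ to $W$ raises the cost at $v$ by at most one, and leaves it unchanged unless $v$ is adjacent to $s$.

\begin{lem}\label{lem:cost}
Let $x\in W$, let $(D,b)$ be a $W$-pocket, and let $\emptyset\neq R\subseteq D$. Obtain $G'$ from $G[D\cup\{b\}]$ by adding a new vertex $x'$ with neighborhood $R$. Then $(G',x',b)$ is $2$-connected, and every $v\in D$ satisfies
\[
\rho_{G',x'}(v)\geq\rho_{G,x}(v)-\kappa_W(v)+\one_R(v).
\]
\end{lem}

\begin{proof}
In $G'+x'b$ the vertex $x'$ has at least two neighbors in $D\cup\{b\}$, so this graph is $2$-connected. We have $d_{G'}(v)=d_G(v)-|N_G(v)\cap W|+\one_R(v)$. Moreover, a matching in $N_{G'}(v)-\{x'\}$ and a matching in $(N_G(v)\cap W)-\{x\}$ together form a matching in $N_G(v)-\{x\}$. The inequality follows.
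\end{proof}

\section{Chains of paths}\label{sec:paths}
We prove the following rooted form of Theorem \ref{thm:main}.

\begin{theo}\label{thm:rooted}
Let $k$ be a positive integer and let $(G,x,y)$ be a $2$-connected rooted graph with $\rho_{G,x}(v)\geq k+1$ for all $v\in V(G)-\{x,y\}$. Then $G$ contains a $k$-chain from $x$ to $y$ whose paths have length at least two.
\end{theo}

For the rest of this section, $(G,x,y)$ is a counterexample with $k$ minimum and, subject to this, with $|V(G)|$ minimum. Deleting the edge $xy$ does not affect the hypot, so we assume that $xy\notin E(G)$. Then $G$ has no $k$-chain from $x$ to $y$, and in particular $k\geq 2$. Put
\[
H=G-x\qquad\text{and}\qquad X=N_G(x).
\]

If $x\in W$ and $(D,b)$ is a $W$-pocket with $y\notin D$, then $D$ has a neighbor in $W$, since otherwise $b$ would be a cut-vertex of $G+xy$. An \emph{exit} of such a pocket is a path from $b$ to $y$ in $G-(W\cup D)$. The next lemma is our main way of using minimality.

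\begin{lem}\label{lem:reduce}
Let $x\in W$, let $(D,b)$ be a $W$-pocket with $y\notin D$, let $\emptyset\neq R\subseteq D$, and let $\varepsilon\in\{0,1\}$. Suppose that $\kappa_W(v)\leq\varepsilon+\one_R(v)$ for all $v\in D$, and that $\varepsilon=1$ or $|D|<|V(G)|-2$.
\begin{itemize}
\item[(a)] The graph $G[D\cup\{b\}]$ contains $k-\varepsilon$ paths, each from a vertex of $R$ to $b$, whose lengths form an arithmetic progression with common difference two.
\item[(b)] If $(D,b)$ has an exit, then there is no $\ell$ such that every vertex of $R$ is joined to $x$ by paths through $W$ of lengths $\ell$ and $\ell+2\varepsilon$.
\end{itemize}
\end{lem}

\begin{proof}
The rooted graph $(G',x',b)$ of Lemma \ref{lem:cost} satisfies the hypothesis of Theorem \ref{thm:rooted} with $k-\varepsilon$ in place of $k$. By minimality it has a $(k-\varepsilon)$-chain from $x'$ to $b$, and deleting $x'$ gives (a). If $\ell$ existed, we could prepend the paths through $W$ to the paths in (a) and append the exit. This would give a $k$-chain from $x$ to $y$.
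\end{proof}

\begin{lem}\label{lem:basic}
The graph $H$ is $2$-connected. Moreover, every nonempty set $D\subseteq V(G)-\{x,y\}$ with $x\notin N(D)$ satisfies $|N(D)|\geq 3$.
\end{lem}

\begin{proof}
As $H$ is connected, Lemma \ref{lem:pocket} gives an $\{x\}$-pocket $(D,b)$ with $y\notin D$ that has an exit. Apply Lemma \ref{lem:reduce}(b) with $R=D\cap X$, $\varepsilon=0$ and $\ell=1$. It shows that $D=V(G)-\{x,y\}$. So $H$ has no cut-vertex, and it has at least three vertices because $k\geq 2$.

Suppose that $D$ violates the second statement. We may assume that $G[D]$ is connected, and then $N(D)=\{p,q\}$ for two distinct vertices $p,q$. By minimality, the $2$-connected rooted graph $(G[D\cup\{p,q\}],p,q)$ has a $k$-chain from $p$ to $q$. By Menger's theorem, $G+xy$ has two disjoint paths from $\{x,y\}$ to $\{p,q\}$. They avoid $D$ and the edge $xy$, so they extend the chain to a $k$-chain from $x$ to $y$, a contradiction.
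\end{proof}

A \emph{fork} is a path $azv$ in $H-y$ with $a,v\in X$.

\begin{lem}\label{lem:fork}
There is a fork, and $k\geq 3$.
\end{lem}

\begin{proof}
Suppose that there is no fork. Then every vertex of $H-y$ has at most one neighbor in $X$.

Assume that $H-(X\cup\{y\})$ has a component $C$. Let $Q$ be a shortest path in $H$ from $N(C)$ to $y$, let $c$ be its first vertex, and put $W=\{x\}\cup(N(C)-\{c\})$. Then $W-\{x\}\subseteq X$, and $Q$ avoids $W\cup C$. Hence Lemma \ref{lem:pocket} gives a $W$-pocket $(D,b)$ with $D\subseteq C$ that has an exit. Let $R$ be the set of vertices of $D$ with a neighbor in $W$. Each of them has exactly one such neighbor, and it lies in $X$. This contradicts Lemma \ref{lem:reduce}(b) with $\varepsilon=0$ and $\ell=2$.

So $V(H)=X\cup\{y\}$. Since degrees are at least three, every $a\in X$ has exactly three neighbors, namely $x$, $y$ and one vertex $a'\in X$. For the same reason $a'$ is adjacent to $y$. Thus $\rho_{G,x}(a)=2$, a contradiction.

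Hence there is a fork $azv$. Take a shortest path from $\{a,v\}$ to $y$ in the connected graph $H-z$, say starting at $v$. Prepending $xv$ and $xazv$ to it gives a $2$-chain from $x$ to $y$. So $k\geq 3$.
\end{proof}

By the minimality of $k$, Theorem \ref{thm:rooted} is therefore available for $k=2$ in all graphs.

\subsection{Cuts of size two and the neighbors of $y$}
In this subsection we show that $H$ is nearly $3$-connected and that $y$ cannot be cut off by a path on three vertices. We first need a version of the case $k=2$ with two possible targets.

\begin{lem}\label{lem:twotargets}
Let $r,p,q$ be distinct vertices of a graph $K$ such that $K+pq$ is $2$-connected. Call the other vertices of $K$ \emph{ordinary}. If there is an ordinary vertex, and every ordinary vertex $w$ has $\rho_K(w)\geq 3$, then $K$ has a $2$-chain from $r$ to $p$ or from $r$ to $q$.
\end{lem}

\begin{proof}
Suppose not. We may assume that $pq\notin E(K)$. Let $L_i$ be the set of vertices at distance $i$ from $r$ in $K$. Let $t\geq 1$ be the least index such that $L_t$ meets $\{p,q\}$, say $q\in L_t$. For $0\leq i\leq t$, put $K_i=(K+pq)-(L_0\cup\dots\cup L_{i-1})$. Neighborhoods are taken in $K$. We prove three statements by induction on $i\leq t$.
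\begin{itemize}
\item[(A$_i$)] $K_i$ is an edge or is $2$-connected.
\item[(B$_i$)] No vertex of $K_i$ has two neighbors in $L_i$.
\item[(C$_i$)] There is no triple $(C,c,Q)$ of the following kind: $C$ is a nonempty set of ordinary vertices in $\bigcup_{j>i}L_j$; $c\in V(K_i)-C$; the graph $K[C\cup\{c\}]$ is connected; $N(C)\subseteq L_i\cup\{c\}$; and $Q$ is a path in $K_i$ from $c$ to $\{p,q\}$ avoiding $C\cup(N(C)-\{c\})$.
\end{itemize}
Statement (A$_0$) is a hypothesis.

\emph{(A$_i$) implies (B$_i$).} Suppose that $z\in V(K_i)$ has two neighbors $a,v\in L_i$. Take a shortest path $Q$ in $K_i-z$ from $\{a,v\}$ to $\{p,q\}-\{z\}$, say starting at $v$. It does not use the edge $pq$. We can reach $v$ from $r$ along a shortest path, or along a shortest path to $a$ followed by $azv$. Appending $Q$ to both routes gives a $2$-chain, a contradiction.

\emph{(B$_i$) implies (C$_i$).} Given such a triple, stop $Q$ at its first vertex in $\{p,q\}$, and put
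\[
W=L_0\cup\dots\cup L_{i-1}\cup(N(C)-\{c\}).
\]
Since $K+pq$ is $2$-connected, $N(C)-\{c\}$ is a nonempty subset of $L_i$. So $r\in W$, even when $i=0$. Take a $W$-pocket $(D,b)$ with $D\subseteq C$ from Lemma \ref{lem:pocket}, and let $R$ be the set of vertices of $D$ with a neighbor in $W$. By $2$-connectivity, $R\neq\emptyset$. By (B$_i$), each vertex of $R$ has exactly one neighbor in $W$, and it is joined to $r$ by a path through $W$ of length $i+1$. Now apply Lemma \ref{lem:cost} with root $r$, and then Theorem \ref{thm:rooted} for $k=2$. We obtain a $2$-chain from $r$ to $b$ inside $W\cup D\cup\{b\}$. Extending it to $c$ and then along $Q$ gives a contradiction.

\emph{For $i<t$, (A$_i$) and (C$_i$) imply (A$_{i+1}$).} The graph $K_{i+1}$ contains the edge $pq$. Suppose that it has a component $C$ avoiding $p$ and $q$. Let $Q$ be a shortest path in $K_i$ from $N(C)$ to $\{p,q\}$, and let $c$ be its first vertex. Then $(C,c,Q)$ violates (C$_i$). So $K_{i+1}$ is connected. If it has a cut-vertex $c$, let $C$ be a component of $K_{i+1}-c$ avoiding $p$ and $q$, and let $Q$ be a path from $c$ to $\{p,q\}$ in $K_{i+1}-C$. Again (C$_i$) is violated. This completes the induction.

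Suppose that $K-(\{p\}\cup L_0\cup\dots\cup L_t)$ has a component $C$. Take a shortest path $Q$ in $K_t$ from $N(C)$ to $\{p,q\}$, with first vertex $c$, choosing $c=p$ if $p\in N(C)$. Then $(C,c,Q)$ violates (C$_t$). Hence all ordinary vertices lie in $L_1\cup\dots\cup L_t$, and $L_{t+1}\subseteq\{p\}$.

By (B$_{i-1}$) and (B$_i$), an ordinary vertex of $L_i$ has one neighbor in $L_{i-1}$ and at most one in $L_i$. So it has a neighbor in $L_{i+1}$, and distinct vertices of $L_i$ have no common neighbor in $L_{i+1}$. It follows that $|L_1|\leq\dots\leq|L_t|$. It also follows that $L_t-\{q\}$ has at most one element, which is either $p$ or an ordinary vertex adjacent to $p\in L_{t+1}$. Since $|L_1|\geq 2$, all of $L_1,\ldots,L_t$ have size two.

Whether $t=1$ or $t>1$, the set $L_1$ therefore contains an ordinary vertex $w$ with exactly one neighbor in $L_2$. Then $w$ has degree three and is adjacent to the other vertex of $L_1$, which is a neighbor of $r$. So $\rho_K(w)\leq 2$, a contradiction.
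\end{proof}

\begin{lem}\label{lem:cuts}
If $\emptyset\neq D\subseteq V(H)-\{y\}$ and $|N_H(D)|\leq 2$, then $V(H)=D\cup N_H(D)\cup\{y\}$. Consequently, if $x\in W$, $y\notin W$ and $|W|\geq 3$, then for every $W$-pocket $(D,b)$ with $y\notin D$, the set $D$ has at least two neighbors in $W-\{x\}$.
\end{lem}

\begin{proof}
The second statement follows at once from the first. Suppose that the first fails. We may assume that $H[D]$ is connected, and then $N_H(D)=\{p,q\}$ with $p\neq q$.

We claim that for each $c\in\{p,q\}$ there is a $(k-1)$-chain from $x$ to $c$ with all internal vertices in $D$. Say $c=p$, and put $W=\{x,q\}$. Lemma \ref{lem:pocket} gives a $W$-pocket $(D',b)$ with $D'\subseteq D$, together with a path from $b$ to $p$ in $G[(D-D')\cup\{p\}]$. By Lemma \ref{lem:basic}, the set $R=D'\cap X$ is nonempty. The claim now follows from Lemma \ref{lem:reduce}(a) with $\varepsilon=1$.

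Let $K=H-D$. Then $K+pq$ is $2$-connected, and $K$ has a vertex outside $\{p,q,y\}$. Each such vertex $w$ has all its neighbors in $V(K)\cup\{x\}$, so $\rho_K(w)\geq\rho_{G,x}(w)-1\geq k\geq 3$. If $y\in\{p,q\}$, apply Theorem \ref{thm:rooted} for $k=2$ to $(K,p,q)$. Otherwise apply Lemma \ref{lem:twotargets} with $r=y$. In both cases $K$ has a $2$-chain from some $c\in\{p,q\}$ to $y$. Together with the claim, this gives a $k$-chain from $x$ to $y$, a contradiction.
\end{proof}

\begin{lem}\label{lem:Ny}
No path on three vertices in $H-y$ contains all neighbors of $y$.
\end{lem}

\begin{proof}
Suppose that there is such a path. By Lemma \ref{lem:basic}, $y$ has at least two neighbors.

First assume that $N(y)=\{y_1,y_2\}$, where $y_1,y_2$ are adjacent and have no common neighbor in $H-y$. Choose the notation so that $X\neq\{y_1\}$. Then $H-y$ is $2$-connected, and hence so is the rooted graph $(G-y,x,y_1)$. The edge $yy_1$ is a component of the graph induced by $N_H(y_2)$, so deleting $y$ does not change the reduced degree $\rho_{G,x}(y_2)$. By minimality, $G-y$ has a $k$-chain from $x$ to $y_1$. Adding the edge $y_1y$ gives a contradiction.

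In every other case there is a path $pmq$ in $H-y$ with $\{p,q\}\subseteq N(y)\subseteq\{p,m,q\}$. Put $U=\{p,m,q\}$ and $W=\{x,p,m\}$. As $\rho_{G,x}(p)\geq 4$, the graph $H-(U\cup\{y\})$ is nonempty. By Lemma \ref{lem:cuts}, each of its components $C$ has $N_H(C)=U$. For each such $C$, Lemma \ref{lem:pocket} gives a $W$-pocket $(D,b)$ with $D\subseteq C$ and a path from $b$ to $q$ in $G[(C-D)\cup\{q\}]$. Since $p$ and $m$ are adjacent, $\kappa_W(u)\leq 1+\one_X(u)$ for all $u\in D$.

\medskip
\noindent\textbf{Case 1.} Some component $C$ contains a vertex $v\in X$.

If $D\cap X\neq\emptyset$, apply Lemma \ref{lem:reduce}(a) with $R=D\cap X$ and $\varepsilon=1$. We obtain a $(k-1)$-chain from $x$ to $q$ with internal vertices in $C$. Appending $qy$ and $qmpy$ gives a $k$-chain from $x$ to $y$, a contradiction.

So $D\cap X=\emptyset$. Then $v\in C-D$. Since $C$ is connected, $b\in C$ and there is a path $Q$ from $v$ to $b$ in $G[C-D]$. By Lemma \ref{lem:cuts}, the set $R=N(p)\cap D$ is nonempty. Lemma \ref{lem:reduce}(a) with $\varepsilon=1$ gives a $(k-1)$-chain from $b$ to $p$ with internal vertices in $D$. Prepend $xv$ and $Q$, and append $py$ and $pmqy$. This again gives a $k$-chain from $x$ to $y$.

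\medskip
\noindent\textbf{Case 2.} $X\subseteq U$.

We have $|X|\geq 2$ by Lemma \ref{lem:fork}. Suppose that $m\in X$. By symmetry we may assume that $p\in X$. Take any component $C$ with its pocket $(D,b)$, which has an exit ending with the edge $qy$. Let $R$ be the set of vertices of $D$ adjacent to $p$ or $m$. Then $\kappa_W=\one_R$ on $D$, contradicting Lemma \ref{lem:reduce}(b) with $\varepsilon=0$ and $\ell=2$.

So $X=\{p,q\}$. Let $G'=H-y$. In $G'+pq$ the set $U$ is a triangle, and every component of $G'-U$ is adjacent to all of it. As $H$ is $2$-connected, so is $G'+pq$. Among the vertices of $G'-\{p,q\}$, only $m$ can have lost a neighbor, namely $y$. If it has, then every matching in $N_{G'}(m)-\{p\}$ extends by the edge $yp$. Hence $\rho_{G',p}(u)\geq\rho_{G,x}(u)$ for all $u\in V(G')-\{p,q\}$. By minimality, $G'$ has a $k$-chain from $p$ to $q$. Adding the edges $xp$ and $qy$ gives a contradiction.
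\end{proof}

\subsection{Removing a small set at $x$}
We would like to delete a fork's first two vertices together with $x$, and to join the new root to the vertices where this deletion has cost two. The difficulty is that a pocket need not contain such a vertex. The next lemma overcomes it.

\begin{lem}\label{lem:small}
Let $x\in W\subseteq V(G)-\{y\}$ with $|W|\geq 3$, and let $S$ be the set of vertices $s\notin W\cup\{y\}$ with $\kappa_W(s)\geq 2$. It is impossible that $S\neq\emptyset$ and every $s\in S$ satisfies all of the following.
\begin{itemize}
\item[(i)] $\kappa_W(s)=2$, and $s$ is joined to $x$ by paths through $W$ of lengths $1$ and $3$.
\item[(ii)] All but at most one of the vertices of $W-\{x\}$ are joined to $x$ by a $2$-chain in $G[W\cup\{s\}]$.
\item[(iii)] $N(y)\not\subseteq W\cup\{s\}$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose otherwise. By (iii), the component of $G-W$ containing $y$ has at least two vertices. So Lemma \ref{lem:pocket} gives a $W$-pocket $(D,b)$ with $y\notin D$ that has an exit. If $D\cap S\neq\emptyset$, then (i) contradicts Lemma \ref{lem:reduce}(b) with $R=D\cap S$, $\varepsilon=1$ and $\ell=1$. Hence $D\cap S=\emptyset$.

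We next find $s\in S$ and a $(W\cup\{s\})$-pocket $(D',b')$ that has an exit and satisfies $D'\cap(S\cup\{y\})=\emptyset$. Note that every path from $b$ to $y$ in $G-W$ avoids $D$. If one of these paths misses some $s\in S$, take $(D',b')=(D,b)$.

Otherwise each of these paths contains all of $S$. Fix one, call it $Q$, and let $s$ be the last vertex of $S$ on $Q$. Let $C$ be the component of $G-(W\cup\{s\})$ containing $y$. If $C$ contained some $s'\in S$, we could follow $Q$ from $b$ to $s'$ and then reach $y$ inside $C$, avoiding $s$. Hence $C\cap S=\emptyset$. By (iii), $C\neq\{y\}$, so Lemma \ref{lem:pocket} gives the required pocket inside $C$.

Put $W'=W\cup\{s\}$. Every $u\in D'$ has $\kappa_W(u)\leq 1$, and so $\kappa_{W'}(u)\leq 1+\one_{N(s)}(u)$. If $s$ has a neighbor in $D'$, then (i) contradicts Lemma \ref{lem:reduce}(b), applied to $W'$ with $R=N(s)\cap D'$, $\varepsilon=1$ and $\ell=2$. So $s$ has no neighbor in $D'$. By Lemma \ref{lem:cuts}, $D'$ then has two neighbors in $W-\{x\}$. By (ii), one of them, say $w$, is joined to $x$ by a $2$-chain in $G[W']$. This contradicts Lemma \ref{lem:reduce}(b) with $R=N(w)\cap D'$ and $\varepsilon=1$.
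\end{proof}

\begin{lem}\label{lem:matching}
Every vertex of $X$ has at most one neighbor in $X$.
\end{lem}

\begin{proof}
Suppose that $a,z\in X$ are adjacent and that $z$ has another neighbor in $X$. Put $W=\{x,a,z\}$. The set $S$ of Lemma \ref{lem:small} consists of the vertices of $X-W$ adjacent to $a$ or $z$. It is nonempty, and the cost at each of its members is two.

Let $s\in S$. By the symmetry of $a$ and $z$ in $W$, assume that $s$ is adjacent to $z$. The paths $xs$ and $xazs$ give (i). The paths $xa$ and $xsza$ give (ii). Lemma \ref{lem:Ny}, applied to $azs$, gives (iii). This contradicts Lemma \ref{lem:small}.
\end{proof}

If $a\in X$ has a neighbor in $X$, we call that neighbor the \emph{partner} of $a$ and denote it by $a'$. Distinct vertices have distinct partners.

\begin{proof}[Proof of Theorem \ref{thm:rooted}]
Take a fork $azv$. By Lemma \ref{lem:matching}, $z\notin X$. The set $N(y)-N[z]$ cannot equal both $\{a'\}$ and $\{v'\}$. So, exchanging $a$ and $v$ if necessary, we may assume that
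\begin{equation}\label{eq:choice}
\text{$a$ has no partner, or } N(y)-N[z]\neq\{a'\}.
\end{equation}
Put $S_0=(X\cap N(z))-\{a\}$, and note that $v\in S_0$.

Suppose first that $a$ has no partner, or that its partner is adjacent to $z$. For $W=\{x,a,z\}$, the set $S$ of Lemma \ref{lem:small} is $S_0$. Conditions (i)--(iii) hold exactly as in the proof of Lemma \ref{lem:matching}, a contradiction.

So $a$ has a partner $a'\notin N[z]$. We observe that
\begin{equation}\label{eq:free}
N(y)\not\subseteq\{a',a,z,s\}\quad\text{for every } s\in N(z)-\{a,y\}.
\end{equation}
Indeed, if the inclusion held, then Lemma \ref{lem:Ny} applied to $azs$ would give $a'\in N(y)$. Then $N(y)-N[z]=\{a'\}$, contrary to \eqref{eq:choice}.

\medskip
\noindent\textbf{Case 1.} The vertices $a'$ and $z$ have a common neighbor $w\notin\{a,y\}$.

Here $w\neq x$, because $z\notin X$. Put $W=\{x,a,a',w,z\}$. By \eqref{eq:free} and Lemma \ref{lem:pocket}, there is a $W$-pocket $(D,b)$ with $y\notin D$ that has an exit. Let $R$ be the set of vertices of $D$ with a neighbor on the cycle $aa'wza$. It is nonempty by Lemma \ref{lem:cuts}.

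Each vertex of this cycle is joined to $x$ in $G[W]$ by paths of lengths $2$ and $4$:
\[
xa'a,\ xa'wza;\qquad xaa',\ xazwa';\qquad xaz,\ xaa'wz;\qquad xa'w,\ xa'azw.
\]
So every vertex of $R$ is joined to $x$ by paths through $W$ of lengths $3$ and $5$.

The cost of $W$ at a vertex of $D-R$ is at most one. At a vertex of $R-X$ it is at most two, because the cycle is covered by the two edges $aa'$ and $wz$. At a vertex of $R\cap X$ it is also at most two, because by Lemma \ref{lem:matching} such a vertex is adjacent to neither $a$ nor $a'$. This contradicts Lemma \ref{lem:reduce}(b) with $\varepsilon=1$ and $\ell=3$.

\medskip
\noindent\textbf{Case 2.} There is no such vertex $w$.

Put $W=\{x,a',a,z\}$. The neighbors in $W-\{x\}$ of a vertex outside $W\cup\{y\}$ lie within one of the edges $a'a$ and $az$. Moreover, no vertex of $X-W$ is adjacent to $a$ or $a'$. Hence the set $S$ of Lemma \ref{lem:small} is again $S_0$, and the cost at each of its members is two.

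Let $s\in S_0$. The paths $xs$ and $xazs$ give (i). The $2$-chains $\{xa,\,xsza\}$ and $\{xaa',\,xszaa'\}$ give (ii). Finally, \eqref{eq:free} gives (iii). This contradicts Lemma \ref{lem:small}.

\medskip
Thus no counterexample exists. This proves Theorem \ref{thm:rooted}, and with it Theorem \ref{thm:main}.
\end{proof}

\section{Consecutive cycles}\label{sec:cycles}
We now derive the two results on cycles.

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Let $B$ be an end-block of the graph. It is $2$-connected, because the minimum degree is at least two. Let $x$ be the cut-vertex in $B$ if there is one, and any vertex of $B$ otherwise. Let $y$ be a neighbor of $x$ in $B$. Every vertex of $B-x$ has the same reduced degree in $B$ as in the whole graph. So Theorem \ref{thm:main} gives a $k$-chain from $x$ to $y$ with paths of length at least two. The edge $xy$ closes these paths into the required cycles.
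\end{proof}

For Theorem \ref{thm:consec} we follow the approach of \cite{Fan,LM,GHLM} through non-separating odd cycles. The next lemma combines results of Bondy and Vince \cite{BV} and of Liu and Ma \cite{LM}; see \cite[Lemmas 4.1 and 4.2]{GHLM}.

\begin{lem}\label{lem:nonsep}
Every $3$-connected non-bipartite graph $G$ with minimum degree at least four has an induced odd cycle $C$ such that $G-V(C)$ is connected, and either $C$ is a triangle or every non-cut-vertex of $G-V(C)$ has at most two neighbors on $C$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:consec}]
Let $C=v_0v_1\ldots v_{2s}v_0$ be given by Lemma \ref{lem:nonsep}, with indices taken modulo $2s+1$. Put $W=V(C)$ and $F=G-W$. Every vertex of $C$ has at least two neighbors in $F$.

We first find a $W$-pocket $(D,b)$, consisting of a block of $F$ with no cut-vertex of $F$ in $D$, and an index $i$ such that $v_i$ has a neighbor in $D$ and $v_{i+s}$ has a neighbor in $V(F)-D$. If $F$ has no cut-vertex, let $b$ be a neighbor of $v_s$ in $F$, and take $D=V(F)-\{b\}$ and $i=0$.

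Otherwise let $D\cup\{b\}$ be the vertex set of an end-block of $F$ with cut-vertex $b$. Some vertex of $C$ has a neighbor in $D$. If no suitable $i$ existed, then, since $s$ generates $\mathbb{Z}_{2s+1}$, all neighbors of $C$ in $F$ would lie in $D$. This would make $b$ a cut-vertex of $G$, a contradiction.

Take $x=v_i$ and $R=N(v_i)\cap D$. The cost of $W$ at each vertex of $D$ is at most two; this holds also when $C$ is a triangle, as its other two vertices are adjacent. By Lemma \ref{lem:cost} and Theorem \ref{thm:rooted}, there is a $(k-2)$-chain from $v_i$ to $b$ with internal vertices in $D$. Extend it through the connected graph $F-D$ to $v_{i+s}$. Closing each of its paths with the two arcs of $C$, which have lengths $s$ and $s+1$, gives $2(k-2)$ cycles of consecutive lengths.
\end{proof}

\end{document}
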